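# On the Convergence and Stability of the Method of Fundamental Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of fundamental solutions (MFS) approximates a solution of the Helmholtz equation by point sources placed on a curve outside the domain. In 2008, Barnett and Betcke analyzed it on the disc and made two conjectures for general analytic planar domains. We settle both. The first, on the rate of convergence, is true for every source radius, and we determine the exact rates. The second states that the least-squares coefficients grow exponentially precisely when the source curve encloses a singularity of the solution. It is false in general. On any analytic source curve, it holds for sources equally spaced in the conformal angle of the ring between the curve and the domain, and it fails for every other limiting distribution. In particular, for equally spaced sources on a circle it holds only when the domain is a concentric disc.

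**Key words.** Method of fundamental solutions, Helmholtz equation, multipole expansion, error analysis, analytic continuation

**AMS subject classifications.** 65N80, 65N12, 65N15, 35J05, 30E10

## 1. Introduction

The MFS is a meshless method for boundary value problems in acoustics, electromagnetics and elasticity. It goes back to Kupradze and Aleksidze [14]; see [3, 6, 9] for its development and [4] for recent related work on the Helmholtz equation. Its performance depends strongly on where the sources are placed. A poor choice gives slow convergence, or coefficients so large that cancellation destroys the computed solution.

Let $\Omega\subset\mathbb R^2\simeq\mathbb C$ be bounded by an analytic Jordan curve. Let $k>0$, and assume that $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Let $u\ne0$ solve $(\Delta+k^2)u=0$ in $\Omega$ with analytic boundary values. Given distinct points $y_0,\dots,y_{N-1}$ on an analytic Jordan curve $\Gamma$ enclosing $\overline\Omega$, the MFS computes
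$$
t_N:=\min_{\alpha\in\mathbb C^N}\Big\|u-\sum_j\alpha_jG(\cdot,y_j)\Big\|_{L^2(\partial\Omega)},\qquad G(x,y):=\frac i4H_0^{(1)}(k|x-y|).
$$
Denote by $\alpha^N$ the minimizer and by $|\alpha^N|$ its Euclidean norm. We say that the coefficients *grow exponentially* if $\limsup|\alpha^N|^{1/N}>1$.

Denote by $\Psi$ a conformal map of an annulus $1<|w|<R$ onto the ring between $\partial\Omega$ and $\Gamma$, with $|w|=1$ corresponding to $\partial\Omega$. It extends univalently to an annulus $a<|w|<b$ with $a<1$ and $b>R$. If $\Gamma$ is a level curve of the exterior Riemann map of $\Omega$, then $\Psi$ is that map and we take $b=\infty$. Denote by $\Gamma_s$ the image of $|w|=s$, and by $\Omega_s$ its interior. Set
$$
\rho:=\sup\{s<b:\ u\text{ continues to a solution in }\Omega_s\}>1 .
$$
Thus $\Gamma$ encloses a singularity of $u$ exactly when $\rho<R$. We write $y_j=\Psi(Re^{i\theta_j})$, and call the sources *conformally equispaced* if $\theta_j=2\pi j/N$.

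Barnett and Betcke [2] analyzed the case of concentric circles. On the basis of that analysis and of numerical experiments, they conjectured the following.

* **(C1)** For conformally equispaced sources on a level curve of the exterior map, $t_N=O(\rho^{-N/2})$ if $\rho<R^2$, and $t_N=O(R^{-N})$ if $\rho>R^2$.
* **(C2)** For any Jordan curve enclosing $\overline\Omega$, and sources that become dense on it, the coefficients grow exponentially if and only if the curve encloses a singularity of $u$.

To our knowledge, both have remained open. Our first theorem proves (C1) and gives matching lower bounds. The symbol $\lesssim$ denotes an inequality up to a sub-exponential factor.

**Theorem 1.1.** *Suppose that $b>R^2$, as is the case for every level curve of the exterior map. Let the sources be conformally equispaced.*

1. *If $\rho>R^2$, there are $c,C>0$ such that $cN^{-1}R^{-N}\le t_N\le CN^{-1}R^{-N}$ for all large $N$.*
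2. *If $\rho\le R^2$, then $t_N\lesssim\rho^{-N/2}$, and $t_N\le C\rho^{-N/2}$ when $u\in H^{1/2}(\Omega_\rho)$. Moreover, $\limsup t_N^{1/N}=\rho^{-1/2}$ unless $\rho=R$.*

The sub-exponential factor reflects the strength of the singularity and is needed already on the disc. The exception $\rho=R$ is also needed; see Remark 5.1.

The next theorem proves (C2) for one particular placement on an arbitrary analytic curve.

**Theorem 1.2.** *Let $\Gamma$ be any analytic Jordan curve enclosing $\overline\Omega$, and let the sources be conformally equispaced. If $\rho>R$, then $|\alpha^N|\le CN^{-1/2}$. If $\rho=R$, then $|\alpha^N|\lesssim1$. If $\rho<R$, then*
$$
\limsup_{N\to\infty}|\alpha^N|^{1/N}=(R/\rho)^{1/2},\qquad \limsup_{N\to\infty}t_N^{1/N}=\rho^{-1/2}.
$$

Half of (C2) holds for every placement. The other half forces the limiting distribution to be that of Theorem 1.2.

**Theorem 1.3.** *Let $\Gamma$ be any analytic Jordan curve enclosing $\overline\Omega$. For each $N$, choose any $N$ distinct sources on $\Gamma$.*

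1. *The error $t_N$ decays exponentially. If $\rho<R$, the coefficients grow exponentially.*
2. *If the measures $N^{-1}\sum_j\delta_{\theta_j}$ do not converge weakly to $d\theta/2\pi$, then there is a solution $u$ with $\rho>R$ whose coefficients grow exponentially.*

This disproves (C2) in the most common configuration.

**Corollary 1.4.** *Let the sources be equally spaced on a circle enclosing $\overline\Omega$. Then the assertion of (C2) holds for all $u$ if and only if $\Omega$ is a disc concentric with that circle.*

Our starting point is the analysis of the multipole expansion method by Fitzpatrick, De Sena and van Waterschoot [7], recently extended to spheres in [20]. There, a diagonal preconditioner brings the multipole system to the form $\mathbb I+\mathbb A$, and large-order asymptotics control $\mathbb A$ in the Hilbert–Schmidt norm. We apply this idea to multipoles adapted to $\Psi$. They have the same large-order behavior as the products of Bessel and Hankel functions that appear on the disc.

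The closest earlier results concern the Laplace equation. Katsurada and Okamoto [13] treated the disc, and Katsurada [11, 12] treated analytic domains with conformally placed sources under additional hypotheses. Kangro [10] proved exponential convergence of collocation for the first-kind equations of interior source methods. The splitting of a kernel into its circular part and a compact remainder is used in these works and by Arnold [1], and the upper bounds in Theorem 1.1 are the part of our paper nearest to them.

Theorem 1.3 is an analogue of the Kalmár–Walsh theorem on interpolation nodes [19]; see [17] for a related phenomenon for radial basis functions. Its proof borrows a dimension count from Landau [15] and a splitting of holomorphic functions in the manner of Erokhin [5].

Section 2 fixes the function spaces. Section 3 constructs the multipole basis, and Section 4 expresses the MFS in that basis. Section 5 proves the theorems. Two analytic lemmas are proved in the appendices.

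## 2. Preliminaries

We write $A_N\lesssim B_N$ if $A_N\le C_\varepsilon e^{\varepsilon N}B_N$ for every $\varepsilon>0$. We write $A\asymp B$ if $cB\le A\le CB$. Constants may depend on $k$, on the geometry and on fixed radii, but not on $N$. Denote by
$$
\langle m\rangle:=\max\{1,|m|\},\qquad \mathbb Z_N:=\{n\in\mathbb Z:-N/2<n\le N/2\}.
$$

For $a<s<b$, denote by $\mathcal H_s$ the space of solutions of $(\Delta+k^2)f=0$ in $H^{1/2}(\Omega_s)$, with norm $\|f\|_s$. The trace $\operatorname{tr}_s:\mathcal H_s\to L^2(\Gamma_s)$ is a Fredholm operator of index zero, and its kernel is the Dirichlet eigenspace for $k^2$ [16, Ch. 2].

We call $s$ *regular* if this kernel is trivial. Each Dirichlet eigenvalue decreases strictly with $s$, so all but countably many $s$ are regular. Since $s=1$ is regular, we may take $\|f\|_1:=\|f\|_{L^2(\partial\Omega)}$. For a linear functional $\psi$, denote by $\|\psi\|_s^*$ its norm on $\mathcal H_s$.

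The following three-circle inequalities are proved in Appendix B.

**Lemma 2.1.** *Let $1\le s_0<s_1<s_2<b$ and $s_1=s_0^\vartheta s_2^{1-\vartheta}$. For $f\in\mathcal H_{s_2}$ and $\psi\in\mathcal H_{s_0}^*$,*
$$
\|f\|_s\le C\|f\|_{s_0}^\vartheta\|f\|_{s_2}^{1-\vartheta}\quad(s<s_1),\qquad
\|\psi\|_s^*\le C(\|\psi\|_{s_0}^*)^\vartheta(\|\psi\|_{s_2}^*)^{1-\vartheta}\quad(s>s_1).
$$

Consider a sequence of solutions or functionals indexed by an infinite set of integers $N$. Its *profile* is
$$
p(s):=\limsup\|f_N\|_s^{1/N}\qquad\text{or}\qquad p(s):=\limsup(\|\psi_N\|_s^*)^{1/N}.
$$
Applying Lemma 2.1 with the middle radius tending to $s_1$ gives
$$
p(s_1)\le p(s_0)^\vartheta p(s_2)^{1-\vartheta},\tag{2.1}
$$
provided $p(s_0)$ and $p(s_2)$ are finite. The same inequality holds for any function $P(s)=cs^\kappa p(s)$ with $c>0$. Consequently, for $1<s_1<s_2$,
$$
P(1)\le1\ \text{ and }\ P(s_2)\le\max\{1,P(s_1)\}<\infty\quad\Longrightarrow\quad P\le1\text{ on }[1,s_1].\tag{2.2}
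$$
Indeed, $P(s_1)>1$ would give $P(s_1)\le P(s_1)^{1-\vartheta}$, which is impossible.

Finally, for $\lambda>1$ denote by $\mathcal G$ the Green function of the annulus $\mathcal A_\lambda:=\{1/\lambda<|\xi|<\lambda\}$. For $|\xi|=|\xi'|=1$,
$$
\mathcal G(\xi,\xi')\ge\mathcal G_0>0,\qquad \frac1{2\pi}\int_0^{2\pi}\mathcal G(\xi,e^{i\theta})\,d\theta=\frac12\log\lambda.\tag{2.3}
$$
If $h$ is bounded and holomorphic in $\mathcal A_\lambda$ and vanishes at distinct points $\xi_j$, the maximum principle gives
$$
\log|h(\xi)|\le\log\sup_{\mathcal A_\lambda}|h|-\sum_j\mathcal G(\xi,\xi_j).\tag{2.4}
$$

## 3. Problem setting and multipole formulation

Denote by $G_\theta:=G(\cdot,\Psi(Re^{i\theta}))$ the field of a source on $\Gamma$. These fields are uniformly bounded in $\mathcal H_s$ for each $s<R$. Define the multipoles
$$
\varphi_m:=\frac1{2\pi}\int_0^{2\pi}G_\theta\,e^{im\theta}\,d\theta,\qquad m\in\mathbb Z.
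$$
For $\Psi(w)=w$, Graf's theorem gives $\varphi_m(se^{i\tau})=\frac i4H^{(1)}_m(kR)J_m(ks)e^{im\tau}$. The next lemma extends the large-order asymptotics of this product to any $\Psi$, and is proved in Appendix A. Denote by
$$
L:=\min\{R/a,\ b/R\}>1,\qquad \mathcal J:=(R/L,\ RL).
$$

**Lemma 3.1.** *Each $\varphi_m$ continues to a solution in $\bigcup_{s\in\mathcal J}\Omega_s$. For fixed $s\in\mathcal J$, uniformly in $\tau$,*
$$
\varphi_m(\Psi(se^{i\tau}))=\frac{(s/R)^{|m|}}{4\pi\langle m\rangle}\Big(e^{im\tau}+O(\langle m\rangle^{-1})\Big).
$$

Dividing by the leading factor is our diagonal preconditioner.

**Proposition 3.2.** *Let $s\in\mathcal J$. Every $f\in\mathcal H_s$ has a unique expansion $f=\sum_mg_m\varphi_m$, and*
$$
\|f\|_s^2\asymp\sum_m\langle m\rangle^{-2}(s/R)^{2|m|}|g_m|^2.\tag{3.1}
$$
*Every sequence for which the right-hand side is finite arises in this way.*

*Proof.* Denote by $\ell_s$ the weighted sequence space in (3.1), and put $\Phi_sg:=\sum g_m\varphi_m$ for finite sequences. Use orthonormal coordinates on $\ell_s$ and Fourier coordinates on $\Gamma_s$. By Lemma 3.1, $\operatorname{tr}_s\Phi_s$ is then a nonzero multiple of $\mathbb I+\mathbb A$, where column $m$ of $\mathbb A$ has norm $O(\langle m\rangle^{-1})$. Hence $\mathbb A$ is Hilbert–Schmidt, and $\operatorname{tr}_s\Phi_s$ is Fredholm of index zero.

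Choose a regular $s'\in\mathcal J$ with $s'<\min\{s,R\}$. The map $f\mapsto(\operatorname{tr}_sf,\operatorname{tr}_{s'}f)$ is injective on $\mathcal H_s$ by unique continuation. It has closed range because $\operatorname{tr}_s$ is Fredholm. It is therefore bounded below, so $\Phi_s$ extends to a bounded operator $\ell_s\to\mathcal H_s$. This operator is Fredholm of index zero, because $\operatorname{tr}_s$ and $\operatorname{tr}_s\Phi_s$ are.

It remains to prove injectivity. Suppose that $h\in L^2(\Gamma_{s'})$ annihilates every $\varphi_m$. Then the single layer potential of $h$ vanishes on $\Gamma$. It vanishes outside $\Gamma$ by uniqueness for the exterior Dirichlet problem, and outside $\Gamma_{s'}$ by analyticity. It also vanishes inside $\Gamma_{s'}$, since $s'$ is regular. The jump relation gives $h=0$.

Thus $\operatorname{tr}_{s'}\Phi_{s'}$ has dense range and index zero, so it is injective. Since $\ell_s\subset\ell_{s'}$, the operator $\Phi_s$ is injective too. ∎

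We have $G_\theta=\sum_m\varphi_me^{-im\theta}$ in $\mathcal H_s$ for $s<R$. With a functional $\psi$ on such a space we associate the function
$$
\tilde\psi(\theta):=\psi(G_\theta)=\sum_m\psi(\varphi_m)e^{-im\theta}.
$$
By duality, (3.1) gives
$$
(\|\psi\|_s^*)^2\asymp\sum_m\langle m\rangle^2(R/s)^{2|m|}|\psi(\varphi_m)|^2,\qquad s\in\mathcal J.\tag{3.2}
$$
Regard $\tilde\psi$ as a function of $\xi=e^{i\theta}$. By (3.2) and the Cauchy–Schwarz inequality, for $s\in\mathcal J$,
$$
\sup_{\mathcal A_{R/s}}|\tilde\psi|\le C\|\psi\|_s^*\quad(s<R),\qquad\quad
\|\psi\|_s^*\le C\max_\theta|\tilde\psi(\theta)|\quad(s>R).\tag{3.3}
$$
In the first inequality, $\tilde\psi$ denotes the holomorphic extension. We fix once and for all a radius $s_*\in\mathcal J\cap(1,R)$, and put $\lambda:=R/s_*$.

## 4. Spatial discretization with the MFS

The fields $G_{\theta_j}$ are linearly independent in $\mathcal H_1$, since their continuations have distinct singularities. Denote by $\Pi_N$ the orthogonal projection of $\mathcal H_1$ onto their span, and write
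$$
\Pi_Nf=\sum_j\alpha_j^N(f)\,G_{\theta_j}.
$$
Then $\alpha^N=\alpha^N(u)$, and
$$
t_N=\|u-\Pi_Nu\|_1=\max\big\{|\psi(u)|:\ \|\psi\|_1^*\le1,\ \tilde\psi(\theta_j)=0\text{ for all }j\big\}.\tag{4.1}
$$

For any coefficient vector $\alpha$,
$$
\sum_j\alpha_jG_{\theta_j}=\sum_m\hat\alpha_m\varphi_m,\qquad\hat\alpha_m:=\sum_j\alpha_je^{-im\theta_j}.\tag{4.2}
$$
For conformally equispaced sources, $\hat\alpha$ is an arbitrary $N$-periodic sequence, and $\sum_{n\in\mathbb Z_N}|\hat\alpha_n|^2=N|\alpha|^2$. Congruences below are modulo $N$. We use repeatedly that
$$
n\in\mathbb Z_N,\quad m\equiv n,\quad m\ne n\qquad\Longrightarrow\qquad|m|\ge N-|n|\ge N/2.\tag{4.3}
$$

## 5. MFS convergence and stability theory

### 5.1. The rate of convergence

*Proof of Theorem 1.1.* Since $b>R^2$, we have $L>R$, and hence $[1,R^2]\subset\mathcal J$. Put $w_m:=R^{-|m|}/\langle m\rangle$, and expand $u=\sum_m(c_m/w_m)\varphi_m$. For $s\in\mathcal J$ with $s\ge1$, Proposition 3.2 shows that $u\in\mathcal H_s$ if and only if $\sum|c_m|^2s^{2|m|}<\infty$. In particular,
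$$
\limsup_{|m|\to\infty}|c_m|^{1/|m|}=1/\rho\qquad\text{if }\rho\le R^2.\tag{5.1}
$$
By (3.1) and (4.2),
$$
\Big\|u-\sum_j\alpha_jG_{\theta_j}\Big\|_1^2\asymp\sum_m|c_m-w_m\hat\alpha_m|^2.\tag{5.2}
$$

For the upper bounds, take $\hat\alpha_n=c_n/w_n$ for $n\in\mathbb Z_N$. By (4.3),
$$
t_N^2\le C\sum_{|m|\ge N/2}|c_m|^2+\frac{C}{N^2R^{2N}}\sum_{|n|\le N/2}\langle n\rangle^2R^{4|n|}|c_n|^2.\tag{5.3}
$$
If $1\le s\le R^2$ and $|n|\le N/2$, then $R^{4|n|-2N}\le s^{2|n|-N}$. Hence $t_N\le Cs^{-N/2}\|u\|_s$, which gives both upper bounds in part 2. If $\rho>R^2$, then $|c_m|\le Cs^{-|m|}$ for some $s>R^2$, and (5.3) gives $t_N\le CN^{-1}R^{-N}$.

For the lower bounds, let $m'\equiv m$ with $|m'|\ge|m|$. Then $\hat\alpha_{m'}=\hat\alpha_m$ and $w_{m'}\le w_m$. Applying (5.2) to the minimizer, we obtain
$$
\Big|c_{m'}-\frac{w_{m'}}{w_m}c_m\Big|\le Ct_N.\tag{5.4}
$$

Suppose that $\rho>R^2$. Fix $m$ with $c_m\ne0$, and take $m'=m+N$. The second term on the left of (5.4) is of exact order $N^{-1}R^{-N}$, while the first is $O(R^{-2N})$. This completes part 1.

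Suppose next that $R<\rho\le R^2$, and that $t_N\le C\sigma^{-N/2}$ for some $\sigma>\rho$. Given $\delta>0$, use (5.4) with $N=2|m|+\lceil\delta|m|\rceil$ and $m'=m-N\operatorname{sgn}m$. Together with (5.1), this yields
$$
\limsup|c_m|^{1/|m|}\le R^\delta\max\{\rho^{-1-\delta},\ \sigma^{-1-\delta/2}\}.
$$
For small $\delta$ the right-hand side is less than $1/\rho$, contradicting (5.1).

The remaining case $\rho<R$ is part of Theorem 1.2, whose proof does not use the present theorem. ∎

*Remark 5.1.* Take $c_m=m\rho^{-m}$ for $m>0$, and $c_m=0$ otherwise. Then (5.4) with $m'=\lceil N/2\rceil$ and $m=m'-N$ gives $t_N\ge cN\rho^{-N/2}$. So the first bound in (C1) must be read up to a sub-exponential factor. The solution $u=G(\cdot,\Psi(R))$ has $\rho=R$ and $t_N=0$, which explains the exception in part 2.

### 5.2. Stability for conformally equispaced sources

For general $\Gamma$, the interval $\mathcal J$ may be only a small neighborhood of $R$. We therefore estimate near $\Gamma$ with Proposition 3.2, and carry the estimates to $\partial\Omega$ with (2.1). The proof uses Lemmas 5.2–5.4, which are established after it.

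*Proof of Theorem 1.2.* We first bound the error. Let $\psi_N$ attain the maximum in (4.1), and let $p$ be its profile. Take $1<s_1<s_2<R$ in $\mathcal J$. Lemma 5.3 with $d=0$ gives $p(s_2)\le(s_1/s_2)^{1/2}p(s_1)$. Apply (2.2) to $P(s)=s^{1/2}p(s)$, and let $s_1\uparrow R$. We obtain $p(s)\le s^{-1/2}$ for $1\le s<R$. Since $t_N\le\|\psi_N\|_s^*\|u\|_s$,
$$
t_N\lesssim\min\{\rho,R\}^{-N/2}.\tag{5.5}
$$

To bound the coefficients, choose unit vectors $d^N\in\mathbb C^N$ with $\sum_jd^N_j\alpha_j^N=|\alpha^N|$. Now set
$$
\psi_N(f):=\sum_jd_j^N\alpha_j^N(f).
$$
Then $\psi_N(u)=|\alpha^N|$ and $\tilde\psi_N(\theta_j)=d_j^N$. Lemma 5.2 shows that the profile of this sequence satisfies $p(1)\le R^{1/2}$. Lemma 5.3 gives
$$
p(s_2)\le\max\{(s_1/s_2)^{1/2}p(s_1),\ (R/s_2)^{1/2}\}.
$$
Applying (2.2) to $P(s)=(s/R)^{1/2}p(s)$, we find that
$$
p(s)\le(R/s)^{1/2},\qquad1\le s<R.\tag{5.6}
$$
Therefore
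$$
|\alpha^N|\lesssim\big(R/\min\{\rho,R\}\big)^{N/2}.\tag{5.7}
$$
This proves the assertion for $\rho=R$.

If $\rho>R$, choose $s_2\in(R,\rho)$ so close to $R$ that $s_2$ and $s_1:=R^2/s_2$ lie in $\mathcal J\cap(1,\infty)$. By (5.6), the first term in the bound of Lemma 5.3 is $\lesssim(R/s_2)^{N/2}$. The second is $O(N^{-1/2})$. Hence $|\alpha^N|\le\|\psi_N\|_{s_2}^*\|u\|_{s_2}\le CN^{-1/2}$.

Finally, let $\rho<R$. If the exponential rate in (5.5) or in (5.7) could be lowered, Lemma 5.4 would apply with $T\le\rho^{-1/2}$ and $A\le(R/\rho)^{1/2}$, at least one inequality being strict. Its exponent $\kappa$ would then exceed $\log\rho/\log R$. This gives $\rho\ge R^\kappa>\rho$, a contradiction. ∎

**Lemma 5.2.** *For conformally equispaced sources, $|\alpha|\lesssim R^{N/2}\big\|\sum_j\alpha_jG_{\theta_j}\big\|_1$, uniformly in $\alpha$.*

*Proof.* Let $f=\sum_j\alpha_jG_{\theta_j}$. For $s\in\mathcal J$ with $s<R$, (3.1) and (4.3) give
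$$
\|f\|_s^2\asymp\sum_{n\in\mathbb Z_N}\langle n\rangle^{-2}(s/R)^{2|n|}|\hat\alpha_n|^2 .
$$
Thus, for $1<s_1<s_2<R$ in $\mathcal J$,
$$
\|f\|_{s_2}\le C(s_2/s_1)^{N/2}\|f\|_{s_1},\qquad|\alpha|\le CN^{1/2}(R/s_1)^{N/2}\|f\|_{s_1}.
$$

Take any sequence of such functions with $\|f_N\|_{s_1}=1$, and write $s_1=s_2^{1-\vartheta}$. Its profile satisfies $p(s_1)=1$ and $p(s_2)\le s_2^{\vartheta/2}$. By (2.1), $p(1)\ge s_1^{-1/2}$. This holds along every subsequence, so $\|f\|_{s_1}\lesssim s_1^{N/2}\|f\|_1$ uniformly. The claim follows from the second inequality above. ∎

**Lemma 5.3.** *Let the sources be conformally equispaced. Let $s_1<s_2$ lie in $\mathcal J$, with $s_1s_2\le R^2$. If $\psi\in\mathcal H_{s_1}^*$ and $d_j:=\tilde\psi(\theta_j)$, then*
$$
\|\psi\|_{s_2}^*\le CN^{1/2}(s_1/s_2)^{N/2}\|\psi\|_{s_1}^*+CN^{-1/2}|d|\max_{n\in\mathbb Z_N}\langle n\rangle(R/s_2)^{|n|}.
$$

*Proof.* Note that $s_1<R$. By (3.2),
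$$
|\psi(\varphi_m)|\le C\|\psi\|_{s_1}^*\langle m\rangle^{-1}(s_1/R)^{|m|}.
$$
The indices $m\notin\mathbb Z_N$ therefore contribute at most $C(s_1/s_2)^{N/2}\|\psi\|_{s_1}^*$ to the norm (3.2) at $s_2$.

For $n\in\mathbb Z_N$, put
$$
\check d_n:=\frac1N\sum_jd_je^{in\theta_j}=\sum_{m\equiv n}\psi(\varphi_m).
$$
By (4.3) and $s_1s_2\le R^2$,
$$
\langle n\rangle\Big(\frac R{s_2}\Big)^{|n|}|\psi(\varphi_n)-\check d_n|
\le C\|\psi\|_{s_1}^*\Big(\frac{s_1}R\Big)^N\Big(\frac{R^2}{s_1s_2}\Big)^{|n|}
\le C\|\psi\|_{s_1}^*\Big(\frac{s_1}{s_2}\Big)^{N/2}.
$$
Sum the squares over $n$, and use $\sum_{n\in\mathbb Z_N}|\check d_n|^2=|d|^2/N$. ∎

**Lemma 5.4.** *For arbitrary sources, suppose that $t_N\lesssim T^N$ and $|\alpha^N|\lesssim A^N$, where $0<T<1\le A$. Then $\rho\ge R^\kappa$ with $\kappa:=\log(1/T)/\log(A/T)$.*

*Proof.* The profile of $\Pi_{N+1}u-\Pi_Nu$ satisfies $p(1)\le T$, and $p(s)\le A$ for every $s<R$. By (2.1), $p(s)<1$ for $1\le s<R^\kappa$. Hence $\Pi_Nu$ converges in each such $\mathcal H_s$, and its limit continues $u$. ∎

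### 5.3. Arbitrary source distributions

If the sources are not equidistributed, some arc contains too few of them. On that arc we construct a functional of low degree which is exponentially small at every source. Stability would allow us to correct it so that it vanishes at every source, and the corrected functional would have too many zeros for its growth.

*Proof of Theorem 1.3.* For part 1, let $\psi_N$ attain the maximum in (4.1). By (3.3), $\tilde\psi_N$ is uniformly bounded on $\mathcal A_\lambda$. It has $N$ zeros on the unit circle, so (2.3) and (2.4) give
$$
\max_\theta|\tilde\psi_N(\theta)|\le Ce^{-\mathcal G_0N}.
$$
By (3.3), its profile satisfies $p(s)<1$ for $s\in\mathcal J$ with $s>R$. Since $p(1)\le1$, (2.1) gives $p(s)<1$ for all $s>1$. Choosing $s<\rho$ shows that $t_N$ decays exponentially. If the coefficients do not grow exponentially, Lemma 5.4 with $A=1$ gives $\rho\ge R$.

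For part 2, write $\mu_N:=N^{-1}\sum_j\delta_{\theta_j}$ and $\mu_0:=d\theta/2\pi$. Restrict $N$ to a subsequence along which $\mu_N\to\mu\ne\mu_0$ weakly. Denote by $\beta<1$ the largest number such that $\mu\ge\beta\mu_0$. We claim that the following statement is false:
$$
\sup_{\|f\|_s\le1}|\alpha^N(f)|\lesssim1\qquad\text{for every }s\in(R,b).\tag{5.8}
$$
This suffices. If (5.8) fails for some $s$, then the operators $e^{-cN}\alpha^N:\mathcal H_s\to\mathbb C^N$ are not uniformly bounded for some $c>0$. The uniform boundedness principle then gives a residual set of $u\in\mathcal H_s$ whose coefficients grow exponentially.

Assume (5.8). Fix $0<\delta<1-\beta$, and put $\gamma:=\beta/2+3\delta$. Lemma 5.5 below provides $\psi_N\in\mathcal H_1^*$ and $\eta>0$ such that, for large $N$,
$$
\|\psi_N\|_1^*\lesssim R^{\gamma N},\qquad\tfrac12\le\max_\theta|\tilde\psi_N(\theta)|\le CN,\qquad\max_j|\tilde\psi_N(\theta_j)|\lesssim e^{-\eta N}.\tag{5.9}
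$$

Consider the functionals
$$
(\psi_N\circ\Pi_N)(f)=\sum_j\tilde\psi_N(\theta_j)\,\alpha_j^N(f).
$$
Their profile is at most $R^\gamma$ at $s=1$, because $\Pi_N$ is an orthogonal projection. By (5.8) and (5.9), it is at most $e^{-\eta}$ at every $s>R$. By (2.1), it is less than $1$ at some $s<R$. Hence $(\psi_N\circ\Pi_N)(G_\theta)$ is exponentially small, uniformly in $\theta$.

It follows that $\omega_N:=\psi_N\circ(I-\Pi_N)$ satisfies, for large $N$,
$$
\|\omega_N\|_1^*\lesssim R^{\gamma N},\qquad\tfrac14\le\max_\theta|\tilde\omega_N(\theta)|\le CN,\qquad\tilde\omega_N(\theta_j)=0\ \text{ for all }j.
$$
By (3.3), the profile of $\omega_N$ is at most $1$ for $s>R$. Apply (2.1) with the radii $1,s_*,s$, and let $s\downarrow R$. This gives $\|\omega_N\|_{s_*}^*\lesssim\lambda^{\gamma N}$. Using (3.3) once more,
$$
\sup_{\mathcal A_\lambda}|\tilde\omega_N|\lesssim\lambda^{\gamma N}.
$$

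Choose $\xi_N$ on the unit circle with $|\tilde\omega_N(\xi_N)|\ge1/4$. Then (2.4) yields
$$
\int\mathcal G(\xi_N,e^{i\theta})\,d\mu_N(\theta)\le\gamma\log\lambda+o(1).
$$
Pass to a subsequence with $\xi_N\to\xi$. The function $\mathcal G$ is positive and lower semicontinuous, and $\mu-\beta\mu_0$ is a positive measure of mass $1-\beta$. Hence, by (2.3),
$$
\frac\beta2\log\lambda+(1-\beta)\mathcal G_0\le\int\mathcal G(\xi,e^{i\theta})\,d\mu(\theta)\le\Big(\frac\beta2+3\delta\Big)\log\lambda .
$$
Neither $\lambda$ nor $\mathcal G_0$ depends on $\delta$, so this is impossible for small $\delta$. Thus (5.8) is false. ∎

**Lemma 5.5.** *With $\mu_N,\mu,\beta,\delta,\gamma$ as above, there exist $\psi_N\in\mathcal H_1^*$ and $\eta>0$ satisfying (5.9).*

*Proof.* We first construct a trigonometric polynomial. By the maximality of $\beta$, there is a proper closed arc $I$ with $\mu(I)<(\beta+\delta)\mu_0(I)$. For large $N$, it contains at most $(\beta+\delta)\mu_0(I)N$ of the angles $\theta_j$. Choose a closed arc $I'$ in the interior of $I$ such that
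$$
(\beta+2\delta)\mu_0(I')>(\beta+\delta)\mu_0(I).
$$
Choose integers $M,\nu$ with $2M+1=(\beta+2\delta)N+O(1)$ and $\nu=\delta N+O(1)$. Define
$$
K(\theta):=\cos^{2\nu}(\theta/2)\ \frac1{2M+1}\sum_{|m|\le M}e^{im\theta},\qquad\tau_l:=\frac{2\pi l}{2M+1}.
$$
Then $|K(\theta)|\le\cos^{2\nu}(\theta/2)$, and $K(\tau_l-\tau_{l'})=\delta_{ll'}$ for grid points on the circle.

For large $N$, the arc $I'$ contains more points $\tau_l$ than $I$ contains points $\theta_j$. There is therefore a combination
$$
h_N(\theta)=\sum_{\tau_l\in I'}x_lK(\theta-\tau_l),\qquad\max_l|x_l|=1,
$$
that vanishes at every $\theta_j\in I$. It satisfies $1\le\max|h_N|\le CN$, and it is exponentially small outside $I$. Its degree is at most $\gamma_0N+O(1)$, where $\gamma_0:=\beta/2+2\delta=\gamma-\delta$.

We next realize $h_N$, up to an exponentially small error, by a functional on $\mathcal H_1$. Choose $s'<s_*<s_2<R$ in $\mathcal J$. By Proposition 3.2 and (3.2), there is $\chi_N\in\mathcal H_{s'}^*$ with
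$$
\tilde\chi_N=h_N,\qquad\|\chi_N\|_{s'}^*\lesssim(R/s')^{\gamma_0N}.
$$
Lemma 2.1 and the weighted arithmetic–geometric mean inequality give
$$
\|f\|_{s'}\le C\Big(s_*^{\gamma N}\|f\|_1+(s_*/s_2)^{\gamma N}\|f\|_{s_2}\Big),\qquad f\in\mathcal H_{s_2}.
$$
Apply the Hahn–Banach theorem to the diagonal copy of $\mathcal H_{s_2}$ in $\mathcal H_1\oplus\mathcal H_{s_2}$. We obtain $\psi_N\in\mathcal H_1^*$ with
$$
\|\psi_N\|_1^*\lesssim\big[(R/s')^{\gamma_0}s_*^\gamma\big]^N,\qquad
\|\chi_N-\psi_N\|_{s_2}^*\lesssim\big[(R/s')^{\gamma_0}(s_*/s_2)^\gamma\big]^N.
$$
As $s'\uparrow s_*$ and $s_2\uparrow R$, the two brackets tend to $R^{\gamma_0}s_*^\delta<R^\gamma$ and $(s_*/R)^\delta<1$, respectively. Fix $s'$ and $s_2$ so that both strict inequalities hold for the brackets themselves. Since $s_2<R$, the difference $\tilde\psi_N-h_N$ is then uniformly exponentially small, and (5.9) follows. ∎

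*Proof of Corollary 1.4.* If $\Omega$ is a concentric disc, the sources are conformally equispaced and Theorem 1.2 applies.

Conversely, suppose that the assertion of (C2) holds for all $u$. By Theorem 1.3, normalized arc length on the circle equals $d\theta/2\pi$. Hence $\Psi(Re^{i\theta})=x_0+ce^{i\theta}$, where $x_0$ is the center and $c$ is a constant. So $\Psi$ is affine, and $\Omega$ is a disc centered at $x_0$. ∎

## 6. Conclusion

We have resolved both conjectures of Barnett and Betcke. For conformally equispaced sources on a level curve of the exterior map, the MFS converges at the same rates as on the disc. On any analytic curve, the conformal angle of the surrounding ring gives a placement whose coefficients are bounded whenever the solution continues across the curve. No other limiting distribution has this property.

The instability in Theorem 1.3 concerns the exact least-squares minimizer, which is the object of (C2). It does not exclude less accurate approximations with small coefficients, such as a regularized solver may find. We have not treated nonanalytic source curves, nor the corresponding placement problem in three dimensions, where conformal coordinates are unavailable.

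## Appendix A. Large-order asymptotics of the multipoles

*Proof of Lemma 3.1.* The function
$$
Q(w,z):=\frac{\Psi(w)-\Psi(z)}{w-z}
$$
is holomorphic and nonzero for $a<|w|,|z|<b$. If $w$ describes a circle $|w|=r>|z|$, the numerator and denominator both wind once around zero. By symmetry, $Q$ has winding number zero in each variable, and so it has a holomorphic logarithm. Put $Q^*(w,z):=\overline{Q(\bar w,\bar z)}$, with the corresponding logarithm.

Let $x=\Psi(z)$ and $y=\Psi(R\xi)$, with $|z|<R$ and $|\xi|=1$. Set $X:=z/(R\xi)$ and $Y:=\bar z\xi/R$. Then
$$
|x-y|^2=R^2(1-X)(1-Y)\,Q(R\xi,z)\,Q^*(R/\xi,\bar z).
$$
The series for $H_0^{(1)}$ gives
$$
G(x,y)=-\frac1{4\pi}\big(1+DB_1(D)\big)\log D+B_2(D),\qquad D:=|x-y|^2,
$$
with $B_1$ and $B_2$ entire. Writing $\Lambda(X):=(1-X)\log(1-X)$, we obtain
$$
G(x,y)=-\frac{\log(1-X)+\log(1-Y)}{4\pi}+E^+\Lambda(X)+E^-\Lambda(Y)+F.\tag{A.1}
$$
Here $E^\pm$ and $F$ are holomorphic functions of the independent variables $(z,\bar z,\xi)$, for $a<|z|,|\bar z|<b$ and $\xi\in\mathcal A_L$.

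Expand $E^\pm=\sum_je_j^\pm\xi^{\mp j}$ and $F=\sum_jf_j\xi^{-j}$. For any $1<\ell<L$, Cauchy's estimates give $|e_j^\pm|+|f_j|\le C\ell^{-|j|}$, locally uniformly in $(z,\bar z)$. Also $\Lambda(X)=\sum_{n\ge1}\Lambda_nX^n$ with $|\Lambda_n|\le2n^{-2}$.

The value $\varphi_m(x)$ is the coefficient of $\xi^{-m}$ in (A.1). For $z=se^{i\tau}$ and $m\ne0$, the first term contributes $(s/R)^{|m|}e^{im\tau}/(4\pi|m|)$. For $m=0$ it contributes nothing. The other terms contribute
$$
r_m=\sum_{n\ge1}\Lambda_n\Big[(z/R)^ne^+_{m-n}+(\bar z/R)^ne^-_{-m-n}\Big]+f_m .
$$
This series converges locally uniformly for independent $z,\bar z$ with moduli in $\mathcal J$. It therefore provides a real-analytic continuation of $\varphi_m$, which solves the Helmholtz equation by analyticity.

For $s\in\mathcal J$, put $\kappa:=s/R$ and $\kappa_*:=\max\{\kappa,1/\kappa\}$, and choose $\ell\in(\kappa_*,L)$. With $j:=|n-|m||$, we have
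$$
\kappa^n\le\kappa^{|m|}\kappa_*^j,\qquad n^{-1}\le(1+j)/\langle m\rangle,\qquad |m\pm n|\ge j.
$$
Hence
$$
|r_m|\le C\frac{\kappa^{|m|}}{\langle m\rangle^2}\sum_{j\ge0}(1+j)^2(\kappa_*/\ell)^j+C\ell^{-|m|}\le C\frac{\kappa^{|m|}}{\langle m\rangle^2}.\qquad∎
$$

## Appendix B. Three-circle inequalities

We use Vekua's representation theorem [8, 18] in the following form. Let $D$ be a simply connected domain and $z_0\in D$. There is a real-linear map $f\mapsto\mathbf F$ from Helmholtz solutions in $D$ to pairs of holomorphic functions in $D$. It has a real-linear left inverse, defined on all such pairs. Both maps are continuous for locally uniform convergence, and both commute with restriction to simply connected subdomains containing $z_0$.

*Proof of Lemma 2.1.* Take $z_0\in\bigcap_s\Omega_s$, and put $M_s(\mathbf F):=\max_{\Gamma_s}|\mathbf F|$. Vekua's theorem and interior estimates give
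$$
M_s(\mathbf F)\le C\|f\|_{s'},\qquad\|f\|_s\le CM_{s'}(\mathbf F),\qquad s<s'.\tag{B.1}
$$
For the first inequality of the lemma, apply Hadamard's theorem to the components of $\mathbf F\circ\Psi$ at the radii $s_0e^{-\varepsilon}$, $s_1e^{-\varepsilon}$ and $s_2e^{-\varepsilon}$. Choose $\varepsilon>0$ so small that $s<s_1e^{-\varepsilon}$ and $a<s_0e^{-\varepsilon}$, and use (B.1).

For the second, let $\|f\|_s\le1$. Choose $\varepsilon>0$ with $s_1e^\varepsilon<s$ and $s_2e^\varepsilon<b$. Expand $\mathbf F\circ\Psi=\sum_m\mathbf F_mw^m$. Then $|\mathbf F_m|\le C(s_1e^\varepsilon)^{-m}$ for $m\ge0$, and $|\mathbf F_m|\le C$ for $m<0$. For an integer $n\ge0$, define
$$
\mathbf F'(z):=\frac1{2\pi i}\oint_{|w|=r}\Big(\sum_{m\le n}\mathbf F_mw^m\Big)\frac{\Psi'(w)\,dw}{\Psi(w)-z},\qquad z\in\Omega_r .
$$
This is independent of $r\in(1,b)$. For $r<s$, the difference $\mathbf F'':=\mathbf F-\mathbf F'$ is given by the same integral with the sum taken over $m>n$.

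Estimate $\mathbf F'$ with $r=s_2e^\varepsilon$, and $\mathbf F''$ with $r=s_0e^\varepsilon$. By (B.1), the corresponding solutions satisfy $f=f'+f''$ and
$$
\|f'\|_{s_2}\le C(s_2/s_1)^n,\qquad\|f''\|_{s_0}\le C(s_0/s_1)^n.
$$
Consequently,
$$
\|\psi\|_s^*\le C\big[(s_2/s_1)^n\|\psi\|_{s_2}^*+(s_0/s_1)^n\|\psi\|_{s_0}^*\big].
$$
Since $\|\psi\|_{s_2}^*\le C\|\psi\|_{s_0}^*$, we may choose $n\ge0$ with $(s_2/s_0)^n\asymp\|\psi\|_{s_0}^*/\|\psi\|_{s_2}^*$, which gives the stated bound. If $\|\psi\|_{s_2}^*=0$, let $n\to\infty$ instead. ∎
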